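\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Catk}{\mathrm{Cat}_k}
\newcommand{\Catperf}{\mathrm{Cat}_\infty^{\mathrm{perf}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Funex}{\mathrm{Fun}^{\mathrm{ex}}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Motadd}{\cM_{\mathrm{add}}}
\newcommand{\Motloc}{\cM_{\mathrm{loc}}}
\newcommand{\Uadd}{\cU_{\mathrm{add}}}
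\newcommand{\Uloc}{\cU_{\mathrm{loc}}}
\newcommand{\too}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Co-representability for all non-commutative motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the co-representability theorem of Blumberg, Gepner and Tabuada from smooth and proper stable $\infty$-categories to all localizing motives. Every small idempotent-complete stable $\infty$-category $\cA$ receives a motivic equivalence $\widetilde\cA\to\cA$ such that, for every $\cB$, the spectrum of maps from the motive of $\cA$ to the motive of $\cB$ is the non-connective $K$-theory of the exact functors from $\widetilde\cA$ to $\cB$. No finiteness or cardinality hypothesis is needed.

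For the proof we invert the maps occurring in Waldhausen's additivity theorem, and impose nothing else. We show that the resulting $\infty$-category is already stable, complete and cocomplete. All its mapping spectra are non-connective $K$-theory spectra of functor categories, and it contains the localizing motives as a full subcategory. These results hold over any $E_\infty$-ring.

As applications, we describe the image of the universal additive invariant, and we express topological cyclic homology of connective ring spectra as the $K$-theory of a functor category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A morphism of non-commutative motives ought to be a $K$-theory class of functors. Blumberg, Gepner and Tabuada \cite{BGT} gave this principle a precise form on the $\infty$-category $\Catperf$ of small idempotent-complete stable $\infty$-categories. Among the functors which preserve filtered colimits and have a stable presentable target, they constructed a universal additive invariant $\Uadd\colon\Catperf\to\Motadd$ and a universal localizing invariant $\Uloc\colon\Catperf\to\Motloc$. They then proved \cite[7.13, 9.36]{BGT} that
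\begin{align}
\Map(\Uadd(\cA),\Uadd(\cB))&\simeq K(\Funex(\cA,\cB)) &&\text{for $\cA$ compact,}\label{eq:add}\\
\Map(\Uloc(\cA),\Uloc(\cB))&\simeq \bbK(\Funex(\cA,\cB)) &&\text{for $\cA$ smooth and proper.}\label{eq:loc}
\end{align}
Here $K$ is connective and $\bbK$ is non-connective $K$-theory. The case in which $\cA$ consists of the finite spectra is their characterization of these two theories.

Formula \eqref{eq:loc} reaches only part of $\Motloc$. The motives it applies to are compact, and Ramzi \cite{Ramzi} has shown that compact motives do not generate. The formula already fails for $\cA=\Perf(\bbS[x])$: if $\cB=\Perf(R)$ for a commutative ring $R$, then in degree zero the right side contains the rational Witt vectors of $R$ where the left side contains the big Witt vectors \cite{Almkvist,Efimov}. The best general substitute is due to Efimov \cite[0.4]{Efimov}. For \emph{countable} $\cA$ he proves
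\begin{equation}\label{eq:efimov}
\Map(\Uloc(\cA),\Uloc(\cB))\simeq\Omega^2\bbK\bigl(\Funex(\cA,\mathrm{Calk}^2_{\omega_1}(\cB))\bigr),
\end{equation}
where the target has been replaced by an iterated Calkin category.

We will see that no replacement of the target can serve for all sources. Our main result is that a replacement of the source serves for all targets, and restores \eqref{eq:loc} in its original form for every motive.

\subsection{Universal characterization}

Let $W$ be the class of functors
\[
w_\cC\colon\Fun(\Delta^1,\cC)\too\cC\times\cC,\qquad (x\to y)\longmapsto(x,\,y/x),
\]
for $\cC$ in $\Catperf$. Waldhausen's additivity theorem says that $K$-theory inverts them. Let
\[
\gamma\colon\Catperf\too\cM:=\Catperf[W^{-1}]
\]
be the Dwyer--Kan localization. This is the universal functor inverting $W$, with no condition on its target or on filtered colimits. In forming $\cM$ we adjoin no objects and perform no stabilization.

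\begin{theorem}[see theorem~\ref{thm:stable}]\label{thm:I1}
The $\infty$-category $\cM$ is stable, closed symmetric monoidal, and has all small limits and colimits. For all $\cA$ and $\cB$ there is a natural equivalence of spectra
\[
\Map_\cM(\gamma\cA,\gamma\cB)\simeq\bbK(\Funex(\cA,\cB)).
\]
\end{theorem}

In particular, the ordinary category with the objects of $\Catperf$ and with morphism groups $K_0(\Funex(\cA,\cB))$ is triangulated. Note also that the theorem produces \emph{non-connective} $K$-theory, although no localization axiom enters the definition of $\cM$.

\subsection{Co-representability}

A \emph{motivic equivalence} is an exact functor inverted by $\Uloc$. We write $\uHom$ for the internal mapping object of $\Motloc$.

\begin{theorem}[see theorems~\ref{thm:adjoint} and \ref{thm:corep}]\label{thm:I2}
The functor $\cM\to\Motloc$ induced by $\Uloc$ has a fully faithful symmetric monoidal left adjoint. For every $\cA$ there is a motivic equivalence $\widetilde\cA\to\cA$ such that, naturally for all $\cB$,
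\begin{align*}
\Map(\Uloc(\cA),\Uloc(\cB))&\simeq\bbK(\Funex(\widetilde\cA,\cB)),\\
\uHom(\Uloc(\cA),\Uloc(\cB))&\simeq\Uloc(\Funex(\widetilde\cA,\cB)).
\end{align*}
Every object of $\Motloc$ is the motive of such an $\widetilde\cA$.
\end{theorem}

As an object of $\cM$, the model $\widetilde\cA$ is unique and depends functorially on the motive. Proposition~\ref{prop:range} characterizes the categories which need no replacement. Proposition~\ref{prop:target} shows that a bound on the size of $\cA$ is unavoidable in a formula such as \eqref{eq:efimov}.

We prove both theorems for categories linear over an arbitrary $E_\infty$-ring, so they include the case of dg-categories over a commutative ring. There is also an extension of \eqref{eq:add} to all $\cA$, after replacing the source and passing to connective covers; see theorem~\ref{thm:additive}.

\subsection{Cones}

The difficulty in theorem~\ref{thm:I1} is the existence of cofibers. The usual cone of $\cA$ is a category of ind-objects, whose $K$-theory vanishes by an Eilenberg swindle. It is of no use here, since the same swindle shows that it has no non-zero exact functor to finite spectra. We need a cone with many functors \emph{out} of it.

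\begin{theorem}[see theorem~\ref{thm:cone}]\label{thm:I3}
There is a fully faithful functor $\Sp^\omega\to\cJ$ in $\Catperf$ such that, for every $\cC$, the restriction $\Funex(\cJ,\cC)\to\cC$ is a Verdier quotient up to idempotent completion, and $\bbK(\Funex(\cJ,\cC))\simeq0$.
\end{theorem}

To construct $\cJ$ we present $\Sp^\omega$ as a quotient of a category $\cE$ built from cells, in such a way that each cell maps to a spectrum of Euler characteristic zero. The quotient property is then witnessed by natural transformations between endofunctors of $\cE$, and so it survives dualization. The category $\cJ$ is an infinite tensor power of the dual of $\cE$.

\subsection{Trace methods}

By theorem~\ref{thm:I2}, any invariant co-represented in $\Motloc$ is the $K$-theory of a functor category. Together with results of \cite{RSW} and \cite{Efimov}, this gives the following.

\begin{corollary}[see corollaries~\ref{cor:brown} and \ref{cor:tc}]
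Every functor $\Catperf\to\Sp$ which sends exact sequences to cofiber sequences and preserves products and $\aleph_1$-filtered colimits is of the form $\bbK(\Funex(\cP,-))$. Moreover, there is a category $\cP_{TC}$ with
\[
TC(R)\simeq\bbK(\Funex(\cP_{TC},\Perf(R)))
\]
for all connective ring spectra $R$.
\end{corollary}

\subsection{Related works}

The results of \cite{BGT} were preceded by those of Tabuada \cite{Tabuada} and Cisinski--Tabuada \cite{CT} for dg-categories. They were extended to other bases by Hoyois--Scherotzke--Sibilla \cite{HSS} and, in the additive case, to higher categories by Matsukawa \cite{Matsukawa}. These extensions keep the finiteness hypotheses on the source.

The closest work is Efimov's \cite{Efimov}. Besides \eqref{eq:efimov}, he computes maps out of the motive of a nuclear category as an inverse limit of $K$-theory spectra. Nuclear categories, resolutions by them, and the comparison of inverse systems by means of trace-class functors all come from his paper. We reprove what we need of this in section~\ref{sec:loc}. The new point there is that, by theorem~\ref{thm:I3}, such inverse limits are again $K$-theory spectra of functor categories with the same target.

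Ramzi--Sosnilo--Winges \cite[1.5]{RSW} proved that $\Uloc$ is itself a Dwyer--Kan localization. Their theorem inverts all motivic equivalences, whereas theorem~\ref{thm:I1} obtains stability from $W$ alone. It is not used in the proof of theorem~\ref{thm:I2}, and it follows from that theorem.

Two of our intermediate results are not new. The description of the mapping \emph{spaces} of $\cM$ in proposition~\ref{prop:spaces} is a reformulation of the universal property of connective $K$-theory \cite{BGT,HLS}; compare \cite{BGMN}. Proposition~\ref{prop:tower} on towers, with its proof by tail sums, appears in \cite[\S5.1]{Towers}; see also \cite{EfimovLimits}. We depend throughout on the theorem of Kasprowski--Winges \cite{KW} that $K$-theory preserves products. Finally, replacing the source is reminiscent of Cuntz's description of Kasparov theory \cite{Cuntz}.

\section{Stable $\infty$-categories and their invariants}

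In this section we fix notation and state the results that we take from the literature.

\subsection{The $\infty$-category $\Catk$}

Fix an $E_\infty$-ring $k$, and let $\Catk$ be the $\infty$-category of $\Perf(k)$-modules in $\Catperf$. For $k=\bbS$ this is $\Catperf$. The letters $\cA,\cB,\cC,\dots$ denote objects of $\Catk$, and functors between them are exact and $k$-linear. We write $\map$ for mapping spaces and $\Map$ for mapping spectra.

The $\infty$-category $\Catk$ is semiadditive and compactly generated (see \cite[4.25]{BGT}). Its limits and filtered colimits are computed on underlying $\infty$-categories. It is closed symmetric monoidal, with unit $\one=\Perf(k)$, product $\otimes$, and internal mapping object $\Funex(\cA,\cB)$. We put $\cA^\vee=\Funex(\cA,\one)$ and identify objects of $\cA$ with functors $\one\to\cA$. The category $\cA\otimes\cB$ is generated as a thick subcategory by the objects $a\otimes b$, whose mapping $k$-modules are $\cA(a,a')\otimes_k\cB(b,b')$.

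A sequence $\cN\to\cD\to\cC$ is \emph{exact} if the first functor is fully faithful with cofiber $\cC$; in that case $\cN$ is the kernel of $\cD\to\cC$. Tensor products preserve fully faithful functors and cofibers, hence exact sequences. We call $p\colon\cD\to\cC$ a \emph{quotient functor} if $\ker p\to\cD\to\cC$ is exact. By \cite[5.15]{BGT}, this means that
\[
\bar p\colon\Ho(\cD)/\Ho(\ker p)\too\Ho(\cC)
\]
is fully faithful and \emph{dense}, i.e., every object of $\cC$ is a summand of an object in the image.

Non-connective $K$-theory $\bbK$ preserves filtered colimits and sends exact sequences to cofiber sequences. Its connective cover is $K$, since our categories are idempotent-complete.

\subsection{Splitting functors}

Let $W$ be the class of functors $w_\cC$ of the introduction, now for $\cC$ in $\Catk$. A functor $F$ from $\Catk$ to an $\infty$-category with finite products is \emph{splitting} if it preserves finite products and inverts $W$. For example, a functor to a stable $\infty$-category which sends exact sequences to cofiber sequences is splitting. The values of a splitting functor are commutative monoids, because $\Catk$ is semiadditive.

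\begin{lemma}\label{lem:split}
If $F$ is splitting, then $F(\cB)$ is a group object, and $f\mapsto F(f)$ defines a homomorphism $K_0(\Funex(\cA,\cB))\to\pi_0\map(F(\cA),F(\cB))$.
\end{lemma}

\begin{proof}
Let $f'\to f\to f''$ be a cofiber sequence of functors. The arrows $f'\to f$ and $f'\to f'\oplus f''$ define functors $\cA\to\Fun(\Delta^1,\cB)$ which agree after composition with $w_\cB$. They therefore induce the same map on $F$. Passing to targets gives $F(f)=F(f')+F(f'')$. The sequence $\id\to0\to\Sigma$ provides inverses.
\end{proof}

Following \cite{BGMN}, we call $f\colon\cA\to\cB$ a \emph{universal $K$-equivalence} if there is $f'\colon\cB\to\cA$ with $[f'f]=[\id]$ and $[ff']=[\id]$ in the Grothendieck groups of the endofunctor categories. Such functors are inverted by splitting functors, and are preserved by $\Funex(\cC,-)$ and $\Funex(-,\cC)$. Each $w_\cC$ is one, with $f'(x,z)=(x\to x\oplus z)$.

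\subsection{Results from the literature}

\begin{theorem}[{\cite[2.1]{Thomason}}]\label{thm:thomason}
A strictly full dense triangulated subcategory of an essentially small triangulated category $T$ contains every object whose class in $K_0(T)$ is zero.
\end{theorem}

\begin{theorem}[\cite{KW}]\label{thm:KW}
For every small family $\{\cC_i\}$, the map $\bbK(\prod_i\cC_i)\to\prod_i\bbK(\cC_i)$ is an equivalence.
\end{theorem}

\begin{theorem}[{\cite[10.3]{BGT}}]\label{thm:nat}
Let $E\colon\Catperf\to\Sp$ preserve filtered colimits and send split-exact sequences to cofiber sequences. Then evaluation at the class of the sphere spectrum is an equivalence $\Nat(K,E)\simeq E(\Sp^\omega)$.
\end{theorem}

\begin{theorem}\label{thm:mot}
The universal localizing invariant $\Uloc\colon\Catk\to\Motloc$ is a symmetric monoidal functor to a presentably symmetric monoidal stable $\infty$-category. It preserves filtered colimits and sends exact sequences to cofiber sequences. The objects $\Sigma^{-n}\Uloc(\cA)$, $n\geq1$, generate $\Motloc$ under colimits. There is a natural equivalence $\Map(\Uloc(\one),\Uloc(\cA))\simeq\bbK(\cA)$.
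\end{theorem}

For $k=\bbS$ the last theorem is \cite[8.7, 9.8]{BGT} together with \cite{BGT2}. For general $k$ see \cite[\S5]{HSS}, in particular \cite[5.25]{HSS}, and \cite[Appendix B]{RSW}.

\section{Exact sequences}

In this section we characterize quotient functors by a lifting property, and use this to study pullbacks, towers and resolutions. A \emph{lift} of a morphism $u\colon p(d)\to c$ along $p\colon\cD\to\cC$ is a morphism $d\to d'$ whose image is equivalent to $u$ in $\cC_{p(d)/}$.

\subsection{A lifting criterion}

\begin{lemma}\label{lem:lift}
For $p\colon\cD\to\cC$ the following are equivalent.
\begin{enumerate}
\item $p$ is a quotient functor.
\item Every morphism $p(d)\to c$ with $[c]=0$ in $K_0(\cC)$ has a lift $d\to d'$ with $[d']=0$ in $K_0(\cD)$.
\item Every morphism $p(d)\to c$ with $[c]=0$ has a lift.
\item The functor $\bar p$ is full and dense.
\end{enumerate}
\end{lemma}

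\begin{proof}
Assume (1). By theorem~\ref{thm:thomason} we may take $c=p(d'')$. The given morphism is then represented by a fraction $d\to d'\leftarrow d''$ whose second arrow is inverted by $p$, so $d\to d'$ is a lift. The sequence $K_0(\ker p)\to K_0(\cD)\to K_0(\cC)$ is exact, and each class in $K_0$ of a stable $\infty$-category is the class of an object. Hence there is $n\in\ker p$ with $[d'\oplus n]=0$. This gives (2), which implies (3).

Assume (3). Taking $d=0$ shows that $c\oplus\Sigma c$ is in the essential image for every $c$. Given $f\colon p(d_1)\to p(d_2)$, put $d_3=d_2\oplus\Sigma d_2$, with inclusion $\iota$ and projection $\pi$ for the summand $d_2$. Lift the morphism $(p(\iota)f,\id)\colon p(d_1\oplus d_3)\to p(d_3)$ to $(a,s)\colon d_1\oplus d_3\to d'$. Then $p(s)$ is invertible and $f=\bar p(\pi s^{-1}a)$. This gives (4).

Assume (4). The functor $\bar p$ has zero kernel, so it is conservative. Suppose $\bar p(f)=0$, and complete $f$ to a triangle $x\to y\xrightarrow{g}z$. Then $\bar p(g)$ has a retraction, which is of the form $\bar p(r)$ by fullness. By conservativity $rg$ is invertible, so $f=0$. Thus $\bar p$ is faithful, which gives (1).
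\end{proof}

\begin{corollary}\label{cor:pullback}
If $\cD\to\cC$ is a quotient functor and $g\colon\cB\to\cC$ is arbitrary, then $\cB\times_\cC\cD\to\cB$ is a quotient functor, and $\bbK$ sends the pullback square to a pullback square.
\end{corollary}

\begin{proof}
Condition (3) passes to the pullback, since $g$ preserves objects of class zero. The two quotient functors have the same kernel, so the induced maps on $\bbK$ have the same fiber.
\end{proof}

\subsection{Towers}

We include the short proof of the next result, for which see also \cite[\S5.1]{Towers}.

\begin{proposition}\label{prop:tower}
Let $\cC$ be the limit of a tower $\cC_0\leftarrow\cC_1\leftarrow\cdots$ of quotient functors. Then each $\cC\to\cC_n$ is a quotient functor, and $\bbK(\cC)\simeq\lim_n\bbK(\cC_n)$.
\end{proposition}

\begin{proof}
Let $d=(d_m)$ be an object of $\cC$ and let $d_n\to c_n$ be a morphism with $[c_n]=0$. Condition (2) of lemma~\ref{lem:lift} gives successive lifts $d_m\to c_m$ with $[c_m]=0$ for all $m>n$. They define a lift to $\cC$, so $\cC\to\cC_n$ satisfies condition (3).

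Let $\cN_n=\ker(\cC\to\cC_n)$. In view of the fiber sequences $\bbK(\cN_n)\to\bbK(\cC)\to\bbK(\cC_n)$, it remains to show that $\lim_n\bbK(\cN_n)\simeq0$. By theorem~\ref{thm:KW}, this limit is the fiber of $1-\bbK(s)$, where $s$ is the endofunctor of $\prod_n\cN_n$ given by $s(x)_n=x_{n+1}$. Define a second endofunctor by
\[
t(x)_n=\bigoplus_{m\geq n}x_m.
\]
In each $\cC_l$ only finitely many summands are non-zero. Hence this coproduct exists in $\cC$, is computed levelwise, lies in $\cN_n$, and is exact in $x$. We have $t\simeq\id\oplus st\simeq\id\oplus ts$, so $\bbK(t)$ is inverse to $1-\bbK(s)$.
\end{proof}

\subsection{Cellular categories}

Let $\mathrm{Ar}$ be the free object of $\Catk$ on an arrow, so that $\Funex(\mathrm{Ar},\cC)\simeq\Fun(\Delta^1,\cC)$, and let $\one\to\mathrm{Ar}$ select the source. Given a small family $\{y_t\}$ of objects of $\cE$, put $\cG=\bigoplus_t\one$ and form the pushout
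\[
\cE'=\cE\amalg_{\cG}\textstyle\bigoplus_t\mathrm{Ar}.
\]
Thus $\Funex(\cE',\cC)$ is the $\infty$-category of tuples $(F;\,F(y_t)\to c_t)$ with $F\colon\cE\to\cC$. The identity of $\cE'$ is a tuple $(i;\,i(y_t)\to x_t)$. We say that $\cE'$ is obtained from $\cE$ by \emph{attaching the cells} $x_t$.

Let $j\colon\cG\to\cE'$ select the cells. Let $r\colon\cE'\to\cE$ be the tuple $(\id;\,y_t\to0)$, and let $g\colon\cE'\to\cG$ be the tuple $(0;\,0\to k_t)$, where $k_t$ generates the $t$-th summand. Then $ri\simeq\id$, $gj\simeq\id$, $rj\simeq0$ and $gi\simeq0$. The description by tuples gives a cofiber sequence
\begin{equation}\label{eq:cell}
jg\too\id_{\cE'}\too ir.
\end{equation}
Hence $(i,j)\colon\cE\times\cG\to\cE'$ is a universal $K$-equivalence.

\begin{definition}
A category is \emph{cellular} if it is presented as the colimit of a sequence $0=\cE_0\to\cE_1\to\cdots$ in which each term is obtained from the previous one by attaching cells.
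\end{definition}

\begin{lemma}\label{lem:cellK}
Let $\cE$ be cellular, with set of cells $T$. The cells induce equivalences $\bigoplus_T\Uloc(\one)\simeq\Uloc(\cE)$ and $\bbK(\Funex(\cE,\cC))\simeq\prod_T\bbK(\cC)$.
\end{lemma}

\begin{proof}
By induction, the cells of $\cE_n$ define a universal $K$-equivalence $\bigoplus\one\to\cE_n$. With theorem~\ref{thm:KW}, this proves both claims for $\cE_n$. The first passes to the colimit. The second passes to the limit by proposition~\ref{prop:tower}, because the restrictions $\Funex(\cE_{n+1},\cC)\to\Funex(\cE_n,\cC)$ are quotient functors. Indeed, any morphism $F\to F'$ has the lift $(F;\,F(y_t)\to c_t)\to(F';\,F'(y_t)\to0)$.
\end{proof}

\begin{lemma}\label{lem:celllift}
Let $\cE$ be cellular, let $p\colon\cD\to\cC$ be a quotient functor, and let $F\colon\cE\to\cD$ and $G\colon\cE\to\cC$. Suppose that $[G(x)]=0$ for every cell $x$. Then every natural transformation $\varphi\colon pF\to G$ has a lift $F\to H$ along $\Funex(\cE,\cD)\to\Funex(\cE,\cC)$.
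\end{lemma}

\begin{proof}
The space of lifts is the limit of the spaces $\Lambda_n$ of lifts of $\varphi|\cE_n$, and $\Lambda_0$ is a point. It suffices to show that $\Lambda_{n+1}\to\Lambda_n$ is surjective on components.

Let $F|\cE_n\to H_n$ be a lift. To extend it to a natural transformation out of $F|\cE_{n+1}$ is to give, for each new cell $x_t$, a morphism out of
\[
z_t=F(x_t)\amalg_{F(y_t)}H_n(y_t).
\]
The same description applies in $\cC$, compatibly with $p$. There $\varphi|\cE_{n+1}$ corresponds to a family of morphisms $p(z_t)\to G(x_t)$. These have lifts by lemma~\ref{lem:lift}.
\end{proof}

\begin{proposition}\label{prop:resolution}
For every $\cA$ there is a quotient functor $p\colon\cE\to\cA$ such that $\cE$ is cellular and $[p(x)]=0$ in $K_0(\cA)$ for every cell $x$.
\end{proposition}

\begin{proof}
Suppose that $p_n\colon\cE_n\to\cA$ is given. Choose representatives for the equivalence classes of pairs consisting of an object $y\in\cE_n$ and a morphism $p_n(y)\to a$ with $[a]=0$. Attach one cell $y\to x$ for each pair, and let $p_{n+1}$ send it to $p_n(y)\to a$. Every object of the colimit $\cE$ comes from some $\cE_n$, so $p$ satisfies condition (3) of lemma~\ref{lem:lift}.
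\end{proof}

\section{Cones}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:cone}
There is a fully faithful functor $e\colon\one\to\cJ$ in $\Catk$ such that, for every $\cC$, the restriction $e^*\colon\Funex(\cJ,\cC)\to\cC$ is a quotient functor and $\bbK(\Funex(\cJ,\cC))\simeq0$.
\end{theorem}

We first make the restriction zero on $K$-theory, and then iterate.

\subsection{The dual of a resolution}

Choose $p\colon\cE\to\one$ as in proposition~\ref{prop:resolution}. Put $\cJ_1=\cE^\vee$, and let $e_1=p^\vee\colon\one\to\cJ_1$ be the functor which selects the object $p$.

\begin{proposition}\label{prop:dual}
The functor $e_1$ is fully faithful, and its class in $K_0(\cJ_1)$ is zero. For every $\cC$, the restriction $e_1^*\colon\Funex(\cJ_1,\cC)\to\cC$ is a quotient functor.
\end{proposition}

\begin{proof}
Since $\one$ is the cofiber of $\ker p\to\cE$, the functor $e_1$ is the inclusion of the kernel of $\cE^\vee\to(\ker p)^\vee$. So it is fully faithful. Lemma~\ref{lem:cellK} identifies $K_0(\cJ_1)$ with $\prod_TK_0(\one)$, and the class of $p$ with the family $([p(x)])_{x\in T}$, which is zero.

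For the last claim put $V=k\oplus\Sigma k$. As $[V]=0$, there is an object $v\colon\one\to\cE$ with an equivalence $pv\simeq V\otimes\id_\one$. Consider the endofunctors $V\otimes\id_\cE$ and $vp$ of $\cE$. After composition with $p$ we have equivalences
\begin{equation}\label{eq:two}
p\circ(V\otimes\id_\cE)\xrightarrow{\ \sim\ }V\otimes p\xleftarrow{\ \sim\ }(pv)\circ p,
\end{equation}
the first by linearity and the second by the choice of $v$. Their sum is a transformation $p\circ((V\otimes\id_\cE)\oplus vp)\to V\otimes p$, and all values of $V\otimes p$ have class zero. Lemma~\ref{lem:celllift} therefore gives a diagram
\begin{equation}\label{eq:cospan}
V\otimes\id_\cE\too H\longleftarrow vp
\end{equation}
in $\Funex(\cE,\cE)$ whose composite with $p$ is equivalent to \eqref{eq:two}, relative to the two ends.

Now let $\Phi(\cA)=\Funex(\cA^\vee,\cC)$. This construction is covariant in $\cA$. It induces $k$-linear functors $\Funex(\cA,\cB)\to\Funex(\Phi\cA,\Phi\cB)$ compatible with composition, and so it acts on natural transformations. We have $\Phi(\one)=\cC$ and $\Phi(\cE)=\Funex(\cJ_1,\cC)$. Put $P=\Phi(p)=e_1^*$ and $\sigma=\Phi(v)$. Then
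\begin{equation}\label{eq:section}
P\sigma\simeq V\otimes\id_\cC=\id\oplus\Sigma,
\end{equation}
so $\bar P$ is dense.

Applying $\Phi$ to \eqref{eq:cospan} gives, for each $M\in\Phi(\cE)$, a diagram
\[
M\oplus\Sigma M\too\Phi(H)(M)\longleftarrow\sigma P(M).
\]
Its image under $P$ is obtained by applying $\Phi$ to \eqref{eq:two}. Thus $P$ inverts both arrows. They define an isomorphism $\theta_M\colon M\oplus\Sigma M\to\sigma P(M)$ in $\Ho(\Phi\cE)/\Ho(\ker P)$, and under \eqref{eq:section} the morphism $\bar P(\theta_M)$ is the identity.

Given $f\colon P(M)\to P(M')$, consider the composite
\[
M\to M\oplus\Sigma M\xrightarrow{\theta_M}\sigma P(M)\xrightarrow{\sigma(f)}\sigma P(M')\xrightarrow{\theta_{M'}^{-1}}M'\oplus\Sigma M'\to M'.
\]
The three middle arrows together map to $f\oplus\Sigma f$, so the whole composite maps to $f$. Hence $\bar P$ is full, and $P$ is a quotient functor by lemma~\ref{lem:lift}.
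\end{proof}

\subsection{The infinite tensor power}

\begin{proof}[Proof of theorem~\ref{thm:cone}]
Let $\cJ_n=\cJ_1^{\otimes n}$, with $\cJ_0=\one$, and let $\cJ$ be the colimit along the functors $e_1\otimes\id\colon\cJ_n\to\cJ_{n+1}$. These are fully faithful, hence so is $e\colon\cJ_0\to\cJ$.

We have $\Funex(\cJ,\cC)\simeq\lim_n\cC_n$, where $\cC_n=\Funex(\cJ_n,\cC)$. The transition functors are
\[
e_1^*\colon\cC_{n+1}\simeq\Funex(\cJ_1,\cC_n)\too\cC_n.
\]
By proposition~\ref{prop:dual} they are quotient functors. Their classes in $K_0(\Funex(\cC_{n+1},\cC_n))$ vanish, because $[e_1]=0$ and $f\mapsto f^*$ is exact. By lemma~\ref{lem:split} they induce null maps on $\bbK$. Proposition~\ref{prop:tower} now gives both assertions.
\end{proof}

\section{Additivity}

Let $\gamma\colon\Catk\to\cM=\Catk[W^{-1}]$ be the Dwyer--Kan localization, formed in a larger universe. It is essentially surjective. In this section we compute the mapping spaces of $\cM$, which turn out to be small, and construct its colimits.

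\subsection{Mapping spaces}

\begin{lemma}\label{lem:monoidal}
The $\infty$-category $\cM$ is semiadditive and closed symmetric monoidal. The functor $\gamma$ is symmetric monoidal and preserves finite sums and internal mapping objects.
\end{lemma}

\begin{proof}
We have $\cA\otimes w_\cC\simeq w_{\cA\otimes\cC}$ and $\Funex(\cA,w_\cC)\simeq w_{\Funex(\cA,\cC)}$. The identity of $\cA$ is a retract of $w_\cA$, by way of $a\mapsto\id_a$ and $a\mapsto(a,0)$. So $\id_\cA\times w_\cC$ is a retract of $w_{\cA\times\cC}$. Hence $\cA\otimes-$, $\Funex(\cA,-)$ and $\cA\times-$ all descend to $\cM$.

Localization commutes with finite products of $\infty$-categories, and an adjunction descends if both its functors do \cite[\S7.1]{Cisinski}. So $\times$ remains left and right adjoint to the diagonal, $0$ remains a zero object, and $\Funex(\cA,-)$ remains right adjoint to $\cA\otimes-$. The symmetric monoidal structure descends by \cite[4.1.7.4]{HA}.
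\end{proof}

\begin{proposition}\label{prop:spaces}
There is an equivalence
\[
\map_\cM(\gamma\cA,\gamma\cB)\simeq\Omega^\infty K(\Funex(\cA,\cB)),
\]
natural in both variables, which sends $\gamma(f)$ to the class of $f$. In particular $\cM$ is additive, and every morphism $\gamma\cA\to\gamma\cB$ is homotopic to some $\gamma(f)$.
\end{proposition}

\begin{proof}
As functors of $\cB$, both sides are splitting functors to large spaces. Both receive a map from $\map_{\Catk}(\cA,-)$, naturally in $\cA$. We show that both maps are initial among maps to splitting functors. For the left side this is the Yoneda lemma in $\cM$.

For the right side, let $F$ be splitting. Viewed as a functor $\Catk\to\Catperf$, the functor $\Funex(\cA,-)$ is right adjoint to $-\otimes_\bbS\cA$. Hence
\[
\map\bigl(\Omega^\infty K(\Funex(\cA,-)),F\bigr)\simeq\map(\Omega^\infty K,G),\qquad G=F(-\otimes_\bbS\cA),
\]
and $G$ is a splitting functor on $\Catperf$. We must show that evaluation at the class of the sphere identifies this space with $G(\Sp^\omega)=F(\cA)$.

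The functors $\Omega^\infty K$ and $G$ preserve finite products, have semiadditive source, and are grouplike by lemma~\ref{lem:split}. So they and their natural transformations lift uniquely to connective spectra \cite[\S2]{GGN}. Since $K$ is left Kan extended from compact objects, we may replace $G$ by the functor $G'$ which agrees with it on compact objects and preserves filtered colimits. Then $G'$ is splitting, because finite products and $\Fun(\Delta^1,-)$ preserve compact objects and filtered colimits.

The identity of the middle term of a split-exact sequence is an extension of the two projection functors. By lemma~\ref{lem:split}, $G'$ therefore sends split-exact sequences to split cofiber sequences. The claim now follows from theorem~\ref{thm:nat}, applied in the larger universe, where the compact objects are the same.
\end{proof}

\subsection{Colimits}

For a functor $f\colon\cA\to\cB$, define $C(f)$ by the pushout square
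\begin{equation}\label{eq:cone}
\vcenter{\xymatrix{
\cA\ar[r]^-{f}\ar[d]_{e\otimes\id}&\cB\ar[d]\\
\cJ\otimes\cA\ar[r]&C(f)
}}
\end{equation}
in $\Catk$, where $e\colon\one\to\cJ$ is as in theorem~\ref{thm:cone}.

\begin{proposition}\label{prop:colimits}
For every $\cC$, the square \eqref{eq:cone} induces a fiber sequence
\[
\bbK(\Funex(C(f),\cC))\too\bbK(\Funex(\cB,\cC))\too\bbK(\Funex(\cA,\cC)),
\]
and its image under $\gamma$ exhibits $\gamma C(f)$ as the cofiber of $\gamma(f)$. The functor $\gamma$ preserves small sums and products, and $\cM$ has all small colimits.
\end{proposition}

\begin{proof}
The functor $\Funex(-,\cC)$ turns \eqref{eq:cone} into a pullback along
\[
e^*\colon\Funex(\cJ,\Funex(\cA,\cC))\too\Funex(\cA,\cC).
\]
By theorem~\ref{thm:cone} this is a quotient functor whose source has trivial $K$-theory. Corollary~\ref{cor:pullback} gives the fiber sequence. Applying $\Omega^\infty$ and proposition~\ref{prop:spaces}, we find that $\gamma(\cJ\otimes\cA)\simeq0$ and that $\gamma$ sends the square to a pushout.

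Sums in the first variable of $\Funex$, and products in the second, become products. So $\gamma$ preserves both, by theorem~\ref{thm:KW} and proposition~\ref{prop:spaces}. Every morphism of $\cM$ comes from $\Catk$, so $\cM$ has all cofibers. As $\cM$ is additive, the pushout of $f\colon X\to Y$ and $g\colon X\to Z$ is the cofiber of $(f,-g)\colon X\to Y\oplus Z$. Pushouts and sums give all colimits.
\end{proof}

\begin{proposition}\label{prop:U}
The functor $\Uloc$ induces a symmetric monoidal functor $U\colon\cM\to\Motloc$ which preserves small colimits.
\end{proposition}

\begin{proof}
As $\Uloc$ inverts $W$, it descends to a symmetric monoidal functor $U$. This functor preserves sums, since $\gamma$ and $\Uloc$ do. For $\cB=0$ the square \eqref{eq:cone} is an exact sequence, because $e$ is fully faithful, and its image in $\cM$ is the square defining $\Sigma\gamma\cA$. Hence the canonical map $U(X)\to\Omega U(\Sigma X)$ is an equivalence for all $X$. By \cite[1.4.2.13]{HA}, which only requires the source to be pointed with finite colimits, $U$ sends pushouts to pullbacks. These are pushouts, since $\Motloc$ is stable.
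\end{proof}

\section{Localization}\label{sec:loc}

In this section we construct the left adjoint of $U$; see theorem~\ref{thm:adjoint}. The arguments with trace-class functors are adapted from \cite{Efimov}.

\subsection{Nuclear categories}

\begin{definition}
A functor $\cA\to\cB$ is \emph{trace-class} if it lies in the essential image of $\cA^\vee\otimes\cB\to\Funex(\cA,\cB)$. A category $\cN$ is \emph{nuclear} if every functor from a compact object of $\Catk$ to $\cN$ is trace-class.
\end{definition}

\begin{lemma}\label{lem:compact}
Let $\cX$ be compact in $\Catk$. Then $\Funex(\cX,-)$ preserves filtered colimits, and $\cX^\vee\otimes\cA\to\Funex(\cX,\cA)$ is fully faithful for every $\cA$.
\end{lemma}

\begin{proof}
The space of maps $\Delta^n\to\Funex(\cX,\cA)$ is $\map(\cX,\Fun(\Delta^n,\cA))$. It commutes with filtered colimits in $\cA$, which gives the first claim.

For $m,m'\in\cX^\vee$ and a $k$-module $Z$, let $h(Z)$ be the $k$-module of natural transformations $m\to m'\otimes_kZ$ of functors $\cX\to\Mod(k)$. For $a,a'\in\cA$, adjunction identifies the mapping module from $m(-)\otimes a$ to $m'(-)\otimes a'$ in $\Funex(\cX,\cA)$ with $h(\cA(a,a'))$. So it suffices to show that the canonical map $h(k)\otimes_kZ\to h(Z)$ is always an equivalence. As $h$ is exact, we need only check that it preserves filtered colimits.

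Take $\cA=\Perf(k\oplus Z)$, for the trivial square-zero extension, and let $a=a'$ be the free module of rank one. This construction preserves filtered colimits in $Z$. By the first claim, so does $Z\mapsto h(k\oplus Z)=h(k)\oplus h(Z)$.
\end{proof}

\begin{lemma}\label{lem:nuclear}
Cellular categories are nuclear. If $\cN\to\cE\to\cA$ is exact and $\cE$ is nuclear, then $\cN$ is nuclear.
\end{lemma}

\begin{proof}
By lemma~\ref{lem:compact}, $\cE$ is nuclear exactly when $\cX^\vee\otimes\cE\to\Funex(\cX,\cE)$ is an equivalence for all compact $\cX$. This holds for $\one$ and is preserved by finite sums and filtered colimits.

Suppose that $\cE'$ is obtained from a nuclear $\cE$ by attaching cells, and let $f\colon\cX\to\cE'$. By \eqref{eq:cell} there is a cofiber sequence $jgf\to f\to irf$. The outer terms are trace-class, since they factor through the nuclear categories $\cG$ and $\cE$. By lemma~\ref{lem:compact}, the trace-class functors form a stable subcategory of $\Funex(\cX,\cE')$. So $f$ is trace-class, and the first claim follows.

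For the second, let $f\colon\cX\to\cN$. Its composite with the inclusion comes from some $\tau\in\cX^\vee\otimes\cE$. The image of $\tau$ in $\cX^\vee\otimes\cA$ vanishes in $\Funex(\cX,\cA)$, and so is zero by lemma~\ref{lem:compact}. Since $\cX^\vee\otimes-$ preserves exact sequences, $\tau$ lies in $\cX^\vee\otimes\cN$.
\end{proof}

\begin{corollary}\label{cor:generate}
The motives of nuclear categories generate $\Motloc$ under colimits.
\end{corollary}

\begin{proof}
Given $\cA$, choose $p\colon\cE\to\cA$ as in proposition~\ref{prop:resolution}. Its kernel $\cN$ is nuclear. By lemmas~\ref{lem:cellK} and \ref{lem:split}, the map $\Uloc(p)$ is null. So $\Sigma^{-1}\Uloc(\cA)$ is a retract of $\Uloc(\cN)$. By iteration, each $\Sigma^{-n}\Uloc(\cA)$ with $n\geq1$ is a retract of the motive of a nuclear category. These objects generate, by theorem~\ref{thm:mot}.
\end{proof}

\subsection{Colocal objects}

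\begin{definition}
An object $X$ of $\cM$ is \emph{colocal} if $\map_\cM(X,Y)\to\map(UX,UY)$ is an equivalence for all $Y$. A category $\cP$ is colocal if $\gamma\cP$ is.
\end{definition}

By proposition~\ref{prop:U}, colocal objects are closed under colimits.

\begin{lemma}\label{lem:unit}
The unit $\one$ is colocal.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:mot} and proposition~\ref{prop:spaces} give a natural equivalence $\map_\cM(\gamma\one,Y)\simeq\map(\Uloc(\one),UY)$. By the Yoneda lemma it has the form $a\mapsto U(a)\circ u$ for an endomorphism $u$ of $\Uloc(\one)$. The identity is in its image, so $u$ has a left inverse. The endomorphism ring of the unit is commutative, so $u$ is invertible. Hence $a\mapsto U(a)$ is an equivalence.
\end{proof}

Call a diagram $\{\cN_i\}$ in $\Catk$, indexed by a directed poset, a \emph{trace-class system} if for every $i$ there is $j\geq i$ such that $\cN_i\to\cN_j$ is trace-class.

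\begin{lemma}\label{lem:system}
If $\{\cN_i\}$ is a trace-class system, then the colimit of the objects $\gamma\cN_i$ in $\cM$ is colocal.
\end{lemma}

\begin{proof}
We omit $\gamma$ from the notation. Since $\cM$ and $\Motloc$ are additive, we may regard their mapping spaces as connective spectra, and the maps below as maps of spectra.

A trace-class functor $f\colon\cA\to\cB$ has the form $(\ev\otimes\id_\cB)\circ(\id_\cA\otimes\tau)$ for some $\tau\colon\one\to\cA^\vee\otimes\cB$. Thus $f^*$ is the composite of the top row of the diagram
\[
\xymatrix@C=1.2pc{
\map(\cB,Y)\ar[r]\ar[d]_{u_\cB}&\map(\one,\cA^\vee\otimes Y)\ar[r]\ar[d]^{\simeq}&\map(\cA,Y)\ar[d]^{u_\cA}\\
\map(U\cB,UY)\ar[r]&\map(U\one,U(\cA^\vee)\otimes UY)\ar[r]&\map(U\cA,UY).
}
\]
Here the top maps are $h\mapsto(\id\otimes h)\circ\tau$ and $h'\mapsto(\ev\otimes\id)\circ(\id\otimes h')$. The bottom maps are defined in the same way from $U(\tau)$ and $U(\ev)$, and they compose to $U(f)^*$. The diagram commutes because $U$ is symmetric monoidal, and the middle map is an equivalence by lemma~\ref{lem:unit}. We obtain a map $d\colon\map(U\cB,UY)\to\map(\cA,Y)$ with $d\,u_\cB\simeq f^*$ and $u_\cA\,d\simeq U(f)^*$.

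Apply this to the trace-class transition functors. It shows that, for every spectrum $T$, the map on homotopy classes
\[
\colim_i\,[\map(U\cN_i,UY),T]\too\colim_i\,[\map(\cN_i,Y),T]
\]
is bijective. So the maps $u_{\cN_i}$ form an equivalence of pro-spectra, and they induce an equivalence on limits. Apply $\Omega^\infty$ and use that $U$ preserves colimits.
\end{proof}

\begin{theorem}\label{thm:adjoint}
The colocal objects of $\cM$ are closed under tensor products, and $U$ restricts to a symmetric monoidal equivalence from them to $\Motloc$. The inverse is a fully faithful left adjoint $q\colon\Motloc\to\cM$ of $U$.
\end{theorem}

\begin{proof}
Let $\cM_0\subset\cM$ be the full subcategory generated under colimits by the objects of lemma~\ref{lem:system}. It consists of colocal objects and contains the unit. It is closed under $\otimes$, since the tensor product of two trace-class systems is a trace-class system indexed by the product poset. The restriction $U|\cM_0$ is fully faithful and preserves colimits. So its essential image is closed under colimits, and by corollary~\ref{cor:generate} it is everything once it contains $\Uloc(\cN)$ for each nuclear $\cN$.

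Write $\cN=\colim_i\cN_i$ in $\Catk$, over a directed poset, with each $\cN_i$ compact. The functor $\cN_i\to\cN$ comes from $\cN_i^\vee\otimes\cN=\colim_j\cN_i^\vee\otimes\cN_j$. So it is the composite of a trace-class functor $\cN_i\to\cN_j$ with $\cN_j\to\cN$. By lemma~\ref{lem:compact}, this trace-class functor agrees with the transition functor after increasing $j$. Thus $\{\cN_i\}$ is a trace-class system, and
\[
U(\colim_i\gamma\cN_i)\simeq\colim_i\Uloc(\cN_i)\simeq\Uloc(\cN).
\]

Hence $U|\cM_0$ is an equivalence. Its inverse $q$ is left adjoint to $U$ by the definition of colocality. If $X$ is colocal, then the counit $qUX\to X$ is a map of colocal objects inverted by $U$, and so is an equivalence. Therefore $\cM_0$ contains all colocal objects.
\end{proof}

\section{Non-connective $K$-theory}

We can now prove that $\cM$ is stable and pass from mapping spaces to mapping spectra. We then examine the limits of the co-representability theorem.

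\subsection{Stability}

\begin{theorem}\label{thm:stable}
The closed symmetric monoidal $\infty$-category $\cM$ is stable and has all small limits and colimits. Naturally in both variables,
\[
\Map_\cM(\gamma\cA,\gamma\cB)\simeq\bbK(\Funex(\cA,\cB)).
\]
\end{theorem}

\begin{proof}
Since $\cM$ is closed, its suspension functor is given by tensoring with $\Sigma\gamma\one$. This object is invertible, because $q$ preserves colimits and so
\[
\Sigma\gamma\one\otimes q(\Sigma^{-1}\Uloc(\one))\simeq\Sigma\, q(\Sigma^{-1}\Uloc(\one))\simeq q(\Uloc(\one))\simeq\gamma\one.
\]
A pointed $\infty$-category with finite colimits and invertible suspension is stable \cite[1.4.2.27]{HA}. By proposition~\ref{prop:colimits}, $\cM$ has small colimits and products, and hence also small limits.

The functor $\bbK(\Funex(-,-))$ descends to $\cM^{\mathrm{op}}\times\cM$, since $W$ consists of universal $K$-equivalences. It is exact in the first variable by proposition~\ref{prop:colimits}. Its underlying space is $\map_\cM$ by proposition~\ref{prop:spaces}. Finally, $\Omega^\infty$ is an equivalence from exact functors $\cM^{\mathrm{op}}\to\Sp$ to left exact functors from $\cM^{\mathrm{op}}$ to spaces \cite[1.4.2.23]{HA}. So this functor is $\Map_\cM$.
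\end{proof}

\subsection{Co-representability}

\begin{theorem}\label{thm:corep}
Every object of $\Motloc$ is the motive of a colocal category. For every $\cA$ there is a motivic equivalence $\widetilde\cA\to\cA$ with $\widetilde\cA$ colocal. If $\cP$ is colocal, then for every $\cB$ the canonical maps
\begin{align}
\bbK(\Funex(\cP,\cB))&\too\Map(\Uloc(\cP),\Uloc(\cB)),\label{eq:comparison}\\
\Uloc(\Funex(\cP,\cB))&\too\uHom(\Uloc(\cP),\Uloc(\cB))\label{eq:internal}
\end{align}
are equivalences.
\end{theorem}

\begin{proof}
The first claim follows from theorem~\ref{thm:adjoint}, since $\gamma$ is essentially surjective. For the second, choose $\widetilde\cA$ with $\gamma\widetilde\cA\simeq q\,\Uloc(\cA)$. The counit $\gamma\widetilde\cA\to\gamma\cA$ is inverted by $U$, and it is represented by a functor by proposition~\ref{prop:spaces}.

By theorem~\ref{thm:stable}, the exact functor $U$ induces the map \eqref{eq:comparison}. It is an equivalence, by colocality applied to all the objects $\Sigma^n\gamma\cB$.

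The map \eqref{eq:internal} is adjoint to the motive of the evaluation functor. Let $X$ be colocal. Then so is $X\otimes\gamma\cP$, and therefore
\begin{align*}
\map(UX,\Uloc(\Funex(\cP,\cB)))&\simeq\map_\cM(X,\gamma\Funex(\cP,\cB))\\
&\simeq\map_\cM(X\otimes\gamma\cP,\gamma\cB)\\
&\simeq\map(UX\otimes\Uloc(\cP),\Uloc(\cB)).
\end{align*}
This composite is induced by \eqref{eq:internal}. Every motive has the form $UX$, so the Yoneda lemma finishes the proof.
\end{proof}

\begin{remark}\label{rem:known}
A functor with a fully faithful left adjoint is a Dwyer--Kan localization and preserves limits. Since $\Uloc=U\gamma$, we recover two known results: $\Uloc$ is a Dwyer--Kan localization \cite{RSW}, and it preserves products \cite{Efimov}.
\end{remark}

\subsection{The range of the formula}

\begin{proposition}\label{prop:range}
For a category $\cP$ the following are equivalent.
\begin{enumerate}
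\item $\cP$ is colocal.
\item The map \eqref{eq:comparison} is an equivalence for all $\cB$.
\item $K_0(\Funex(\cP,\cB))=0$ whenever $\Uloc(\cB)\simeq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have seen that (1) implies (2), and (2) clearly implies (3). Assume (3), and let $\gamma\cB$ be the cofiber of the counit $q\,\Uloc(\cP)\to\gamma\cP$. Then $\Uloc(\cB)\simeq0$, so the map $\gamma\cP\to\gamma\cB$ is null. Hence $\gamma\cP$ is a retract of a colocal object.
\end{proof}

The next result explains why we replace the source.

\begin{proposition}\label{prop:target}
Suppose that $\cB$ and $\cB'$ are such that, for every $\cA$, the spectrum $\Map(\Uloc(\cA),\Uloc(\cB))$ is equivalent to a shift of $\bbK(\Funex(\cA,\cB'))$. Then $\Uloc(\cB)\simeq0$.
\end{proposition}

\begin{proof}
Choose an infinite cardinal $\lambda$ larger than every endomorphism ring in $\Ho(\cB')$. Let $\cT$ consist of the $\lambda^+$-compact objects of $\Ind(\cB)$. We claim that every functor $F\colon\cT\to\cB'$ is zero. For $y\in\cT$, the sum $\bigoplus_\lambda y$ lies in $\cT$ and has $\lambda$ pairwise orthogonal idempotents with image $y$. Two of them have the same image under $F$. By orthogonality this image is zero, so $F(y)\simeq0$.

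Hence $\Funex(\cA,\cB')\simeq0$ for $\cA=\cT/\cB$. On the other hand, $\Uloc(\cT)\simeq0$ by the Eilenberg swindle, so $\Uloc(\cA)\simeq\Sigma\,\Uloc(\cB)$. Thus the endomorphism spectrum of $\Uloc(\cB)$ vanishes.
\end{proof}

\begin{remark}
By theorem~\ref{thm:corep}, the functor $\Funex(\widetilde\cA,-)$ sends exact sequences to sequences whose motives form cofiber sequences. We do not claim that it preserves exact sequences themselves, and we have not tried to minimize the size of $\widetilde\cA$.
\end{remark}

\section{Additive motives and trace methods}

In this section $k=\bbS$. We apply the preceding results first to $\Motadd$ and then to co-representable invariants.

\subsection{The image of the universal additive invariant}

Recall from \cite[\S6, 7.13]{BGT} that the objects $\Uadd(\cX)$, for $\cX$ compact, are compact generators of $\Motadd$. The equivalence \eqref{eq:add} is compatible with the canonical maps from the space of exact functors to its two sides.

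\begin{theorem}\label{thm:additive}
For every $\cA$ there is a functor $\cA'\to\cA$, inverted by $\Uadd$, such that naturally in $\cB$
\[
\tau_{\geq0}\Map(\Uadd(\cA),\Uadd(\cB))\simeq K(\Funex(\cA',\cB)).
\]
The full subcategory of $\Motadd$ spanned by the objects $\Uadd(\cA)$ is, in its own right, a compactly generated stable $\infty$-category, and $\Uadd$ is a Dwyer--Kan localization onto it.
\end{theorem}

\begin{proof}
Let $U'\colon\cM\to\Motadd$ be induced by $\Uadd$, and let $\cX$ be compact. By \eqref{eq:add} and the universal property in the proof of proposition~\ref{prop:spaces}, $U'$ induces equivalences
\begin{equation}\label{eq:Uprime}
\tau_{\geq0}\Map_\cM(\gamma\cX,Y)\simeq\Map(\Uadd(\cX),U'Y).
\end{equation}
The functor $\bbK(\Funex(\cX,-))$ preserves filtered colimits and sums in $\Catperf$. Thus $\Map_\cM(\gamma\cX,-)$ is exact and preserves sums, so $\gamma\cX$ is compact in $\cM$. It follows from \eqref{eq:Uprime} that $U'$ preserves filtered colimits. Let $\cM_c\subset\cM$ be the localizing subcategory generated by the objects $\gamma\cX$. It is stable and compactly generated.

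Write $\cA$ as a filtered colimit of compact objects $\cA_i$. Choose $\cA'\to\cA$ representing the map $\colim_i\gamma\cA_i\to\gamma\cA$. This map has source in $\cM_c$ and is inverted by every $\Map_\cM(\gamma\cX,-)$. So it is inverted by $U'$, and it is an equivalence if $\gamma\cA$ lies in $\cM_c$.

In particular, every $Z\in\cM_c$ is a filtered colimit of objects $\gamma\cX$. By \eqref{eq:Uprime}, the map $\map_\cM(Z,Y)\to\map(U'Z,U'Y)$ is then an equivalence for all $Y$. Taking $Z=\gamma\cA'$ gives the formula. We also see that $U'$ identifies $\cM_c$ with the full subcategory in the statement. The inverse is a fully faithful left adjoint to the corestriction of $U'$, which is therefore a localization.
\end{proof}

The inclusion of this subcategory into $\Motadd$ is not exact. Indeed, $\Sigma^{-1}\Uadd(\one)$ does not belong to it, since $K$ takes connective values.

\subsection{Co-representable invariants}

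\begin{corollary}\label{cor:brown}
Let $E\colon\Catperf\to\Sp$ send exact sequences to cofiber sequences and preserve small products and $\aleph_1$-filtered colimits. Then $E\simeq\bbK(\Funex(\cP,-))$ for a colocal category $\cP$.
\end{corollary}

\begin{proof}
By \cite[1.8]{RSW}, we have $E\simeq\bar E\circ\Uloc$ for an exact functor $\bar E\colon\Motloc\to\Sp$ which preserves $\aleph_1$-filtered colimits. The functor $\Uloc$ is essentially surjective and preserves products, by remark~\ref{rem:known}. So $\bar E$ preserves products, and hence all limits. By the adjoint functor theorem \cite[5.5.2.9]{HTT} it has the form $\Map(M,-)$. Now apply theorem~\ref{thm:corep} to $M$.
\end{proof}

\begin{corollary}\label{cor:tc}
There are categories $\cP_{TR}$ and $\cP_{TC}$ such that, for every connective ring spectrum $R$,
\[
TR(R)\simeq\bbK(\Funex(\cP_{TR},\Perf(R))),\qquad
TC(R)\simeq\bbK(\Funex(\cP_{TC},\Perf(R))).
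\]
\end{corollary}

\begin{proof}
Efimov \cite{Efimov} shows that, on connective ring spectra, each of $TR$ and $TC$ has the form $R\mapsto\Map(M,\Uloc(\Perf(R)))$ for a motive $M$. For $TR$ it is the reduced motive of $\bbS[x]$, and for $TC$ it is the unit of the kernel of $\mathbb A^1$-localization. Take colocal models of these two motives and apply theorem~\ref{thm:corep}.
\end{proof}

\end{document}
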